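\documentclass[10pt,reqno]{amsproc}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\eps}{\varepsilon}
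\renewcommand{\phi}{\varphi}
\newcommand{\Dg}{\,\mathcal{D}\gamma}
\newcommand{\Pexp}{\mathrm{P^{\nabla}exp}}
\newcommand{\kH}{k^H}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newtheorem{definition}{Definition}

\title[Path Integrals for Complex Time]{Path Integrals for Complex Time and a Ricci Curvature Criterion for the Schr\"odinger Equation on a Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ar has expressed the heat kernel of a self-adjoint generalized Laplacian on a closed Riemannian manifold as a renormalized integral over geodesic polygons.
We determine for which complex times this formula holds.
If the time has positive real part, it holds for every generalized Laplacian, in the $C^\infty$-topology and with an error of first order in the mesh.
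This rate is sharp.

For imaginary time, that is, for the Schr\"odinger equation, the path integral exists for all square-integrable data if and only if the Ricci curvature is nonnegative, and then it gives the propagator.
If the total scalar curvature is negative, it does not even exist as a distribution.
Along a special class of partitions the approximating integrals converge on every manifold.
\end{abstract}

\maketitle

\section{Introduction}

Feynman's prescription for the Schr\"odinger propagator is to integrate the exponential of the classical action over all paths.
On a closed Riemannian manifold $M$ one can try to make sense of it by integrating over geodesic polygons and refining the partition of the time interval.
B\"ar calls such limits \emph{renormalized integrals}.
His main result \cite[Thm.~1]{B} is the formula
\begin{equation}\label{eq:main}
\kH(t,x,y)=\fint_{\mathfrak{P}(M,t)_y^x}\Xi(\PP,\gamma)\,
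\exp\Big(-\frac{\E(\gamma)}{2t}+\frac t3\int_0^1\scal(\gamma(s))\,ds\Big)\,
\Pexp\Big(\int_{(\PP,\gamma)}-tV\Big)\Dg
\end{equation}
for the heat kernel of a self-adjoint generalized Laplacian $H=\nabla^*\nabla+V$ at a time $t>0$.
The notation is recalled in Section~\ref{sec:path}.
He leaves open whether the Schr\"odinger equation, which corresponds to imaginary $t$, can be treated in the same way.
The integrand makes sense for all $t\neq0$ with $\operatorname{Re}t\ge0$, and our aim is to decide when \eqref{eq:main} holds.

Section~\ref{sec:heat} deals with $\operatorname{Re}t>0$.
Theorem~\ref{thm:heat} says that \eqref{eq:main} then holds for every generalized Laplacian, self-adjoint or not, and with all derivatives in $x$ and $y$.
The error is at most a constant times the sum of the squared step lengths.
For $t>0$ and self-adjoint $H$ we prove a matching lower bound on every manifold that is not Ricci-flat.
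For uniform convergence the cutoff $\Xi$ can be omitted.

On the imaginary axis the answer depends on the geometry.
By Theorem~\ref{thm:schr}, the path integral exists for all square-integrable data \emph{if and only if $\Ric\ge0$}.
In that case it gives $e^{-tH}$, again with an error of first order.
Theorem~\ref{thm:general} describes what happens on other manifolds.
The approximating integrals always converge along certain self-similar partitions.
But if $\int_M\scal<0$, then the path integral does not even exist as a distribution.
Thus the Schr\"odinger version of \eqref{eq:main} fails for every metric on a surface of genus at least two.
We do not know whether distributional convergence is possible when $\int_M\scal\ge0$ and the Ricci curvature is negative in some direction.

For real $t$, approximation by geodesic polygons goes back to Andersson and Driver \cite{AD}; see also \cite{SWW}, and \cite{BP} for vector bundles.
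Uniform convergence of the kernels is the subject of \cite{B} and of work of Ludewig, surveyed in \cite{L2}; related results are due to Fine and Sawin \cite{FS}.
In \cite{L1} Ludewig obtains convergence of any prescribed order, relative to the scalar heat kernel, for integrands built from the coefficients of the heat kernel expansion.
These results concern $t>0$, and those in \cite{B,L1} are proved by pointwise comparison of kernels.
Such a comparison does not give the rate of Theorem~\ref{thm:heat} for the integrand in \eqref{eq:main}; see Remark~\ref{rem:pointwise}.

For the Schr\"odinger equation, time slicing on $\R^m$ was justified by Fujiwara \cite{Fj}.
On closed manifolds the closest results are those of Miyanishi \cite{Mi}, for locally symmetric spaces of rank one, and of Fukushima \cite{Fk}.
Both treat scalar operators and insert the Van Vleck--Morette determinant into the integrand.
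Fukushima proves convergence in the operator norm from the Sobolev space of order $1+\eps$ to $L^2$, with rate $|\PP|^\eps$ for $\eps\le\frac12$ and uniformly in Planck's constant.
The determinant is what makes his scheme stable.
It is absent from \eqref{eq:main}, and Theorem~\ref{thm:schr} says exactly when one can do without it.

As in \cite{Fk}, we prove convergence by combining consistency with stability, and we study a single step $S$ through the pseudodifferential operator $S^*S$.
Its symbol turns out to be the Jacobian of the exponential map, up to the cutoff.
So a step damps or amplifies a wave packet according to whether nearby geodesics converge or spread.
This resembles the damped wave equation, and our determinant argument for $\int_M\scal<0$ was suggested by the role of the mean damping in that theory \cite{Sj}.

\section{Path integrals for complex time}\label{sec:path}

Let $M$ be a closed connected Riemannian manifold of dimension $m$ and let $E\to M$ be a Hermitian vector bundle of positive rank.
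Let $H$ be a generalized Laplacian on $E$ with smooth coefficients.
There are a unique connection $\nabla$ and a unique endomorphism field $V$ with
\[
H=-\tr\nabla^2+V,
\]
see \cite[Prop.~2.5]{BGV}.
If $H$ is formally self-adjoint, then $\nabla$ is metric and $V$ is symmetric.

Fix a metric connection $\nabla^0$, taking $\nabla^0=\nabla$ if $\nabla$ is metric, and put $L:=1+(\nabla^0)^*\nabla^0$.
For $p\in\R$ let $\HH^p$ be the Sobolev space with norm $\|u\|_p=\|L^{p/2}u\|_{L^2}$.
We write $\|\cdot\|_{p,q}$ for the operator norm from $\HH^p$ to $\HH^q$.
Norms without subscript refer to $L^2$.

Fix $T>0$.
Times will be taken from a set $\Gamma$ of one of the following two types.
\begin{itemize}
\item[(P)] \emph{The parabolic case:} $\Gamma=\{z\in\C: 0<|z|\le T,\ |\arg z|\le\theta\}$ for some $\theta<\pi/2$.
\item[(S)] \emph{The Schr\"odinger case:} $\Gamma=\{z\in i\R: 0<|z|\le T\}$, and $\nabla$ is metric.
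\end{itemize}
Constants may depend on $\Gamma$ and on Sobolev indices, but not on $z\in\Gamma$ or on partitions.

Since $H-L$ has order at most one, $e^{-zH}$ is a holomorphic semigroup of angle $\pi/2$ on each $\HH^p$.
In case (P) it satisfies the standard estimates
\begin{equation}\label{eq:semigroup}
\|e^{-zH}\|_{p,p+l}\le C|z|^{-l/2},\qquad l\in\N_0 ,
\end{equation}
and we denote its kernel by $\kH(z,x,y)$.
In case (S), $H-L$ has order zero.
Then $e^{-zH}$, $z\in i\R$, is a strongly continuous group on $\HH^p$ with $\|e^{-zH}\|_{p,p}\le e^{C|z|}$.

For a partition $\PP=(0=s_0<\dots<s_r=1)$ put
\[
\delta_j:=s_j-s_{j-1},\qquad |\PP|:=\max_j\delta_j,\qquad [\PP]:=\sum_j\delta_j^2\le|\PP| .
\]
We write $\PP\succeq\PP_0$ if $\PP$ refines $\PP_0$.
A \emph{geodesic polygon} on $\PP$ is a curve $\gamma:[0,1]\to M$ which, on each $[s_{j-1},s_j]$, is the shortest geodesic between two points that are not cut points of each other.
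Let $\mathfrak{P}(\PP,M)_y^x$ be the set of polygons from $y$ to $x$.
It is parametrized by the interior vertices, and $\mathcal{D}\gamma$ is the product volume measure in these parameters.

Choose $\eta>0$ with $2\eta$ smaller than the injectivity radius.
Choose a smooth function $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,\eta]$ and $0$ on $[2\eta,\infty)$.
Let $\tau_s^{s'}$ denote parallel transport along $\gamma$ with respect to $\nabla$.
The ingredients of \eqref{eq:main} are the energy $\E(\gamma)=\frac12\int_0^1|\dot\gamma|^2ds$, the cutoff $\Xi(\PP,\gamma)=\prod_j\chi(d(\gamma(s_j),\gamma(s_{j-1})))$, and
\[
\Pexp\Big(\int_{(\PP,\gamma)}W\Big)=\prod_{j=1}^r\tau_{s_{j-1}}^{s_j}\circ
\exp\Big(\int_{s_{j-1}}^{s_j}\tau_s^{s_{j-1}}\,W(\gamma(s))\,\tau_{s_{j-1}}^s\,ds\Big),
\]
where later factors stand to the left.
Denote the integrand of \eqref{eq:main} by $F_t(\PP,\gamma)$.

\begin{definition}
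For $t\in\Gamma$ the \emph{approximating integral} is
\[
I_\PP(t,x,y):=\prod_{j=1}^r(4\pi t\delta_j)^{-m/2}\int_{\mathfrak{P}(\PP,M)_y^x}F_t(\PP,\gamma)\Dg ,
\]
with the principal branch in each factor.
Let $K_\PP(t)$ be the operator with kernel $I_\PP(t,\cdot,\cdot)$.
The \emph{path integral} in \eqref{eq:main} is the limit of the net $I_\PP$, the partitions being directed by refinement.
We say that it \emph{exists for the data} $u,u'\in L^2(M,E)$ if the net $(K_\PP(t)u,u')$ converges.
\end{definition}

Convergence as $|\PP|\to0$ implies convergence of the net.
We prove all positive results in the former sense and all negative results in the latter.

Put $\Phi(x,y):=d(x,y)^2/4$ and $e(z,x,y):=(4\pi z)^{-m/2}\exp(-\Phi(x,y)/z)$.
If $\gamma:[0,1]\to M$ is the shortest geodesic from $y$ to $x$, let
\[
a^H(z,x,y):=\chi(d(x,y))\,\exp\Big(\frac z3\int_0^1\scal(\gamma(s))\,ds\Big)\,
\tau_0^1\circ\exp\Big(-z\int_0^1\tau_s^0\,V(\gamma(s))\,\tau_0^s\,ds\Big).
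\]
Let $S(z)$ be the operator with kernel $e\cdot a^H$.
A polygon has energy $\sum_j d(\gamma(s_j),\gamma(s_{j-1}))^2/2\delta_j$.
Hence
\[
K_\PP(t)=S(t\delta_r)\cdots S(t\delta_1).
\]

When $t$ and $\PP$ are fixed, we write $z_j=t\delta_j$, $t_j=ts_j$ and $K_{k,j}=S(z_k)\cdots S(z_{j+1})$ for $j\le k$.
With $Q(z):=S(z)-e^{-zH}$ we have the telescoping identity
\begin{equation}\label{eq:tele}
K_{k,j}-e^{-(t_k-t_j)H}=\sum_{\nu=j+1}^k e^{-(t_k-t_\nu)H}\,Q(z_\nu)\,K_{\nu-1,j}.
\end{equation}

\section{Gaussian integral operators}\label{sec:gauss}

\subsection{Amplitudes}
An \emph{amplitude} is a smooth map $a(z,x,y)\in\Hom(E_y,E_x)$ on $\C\times M\times M$ which is holomorphic in $z$ and vanishes for $d(x,y)>2\eta$.
Let $\A^k$ be the space of amplitudes vanishing to order $k$ along $\{x=y\}$, and put $\A^{-1}:=\A^0$.
Let $G[a]=G_z[a]$ be the operator with kernel $e\cdot a$.
Thus $S(z)=G[a^H]$.
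The symbol $G[\A^k]\Diff^l$ stands for finite sums of operators $G[a]P$, where $a\in\A^k$ and $P$ is a differential operator of order at most $l$, independent of $z$.

If $d(x,y)$ is less than the injectivity radius, write $x=\exp_y(v)$ and let $J(x,y)$ be the Jacobian of $\exp_y$ at $v$.
Then $\grad_y\Phi=-v/2$ and $|\grad_x\Phi|^2=|\grad_y\Phi|^2=\Phi$.
We will use the expansion
\begin{equation}\label{eq:J}
\log J(x,y)=-\tfrac16\Ric(v,v)+\OO(|v|^3)
\end{equation}
and Bishop's inequality, which says that $J\le1$ if $\Ric\ge0$; see \cite[Chs.~II and III]{Ch}.

Fix finitely many vector fields $X_\alpha$ such that $w=\sum_\alpha\langle w,X_\alpha\rangle X_\alpha$ for every tangent vector $w$.
They will act on the variable $y$.
Since $e\cdot X_\alpha\Phi=-zX_\alpha e$, integration by parts gives
\begin{equation}\label{eq:ibp}
G[(X_\alpha\Phi)a]=z\,G[a]\nabla_{X_\alpha}+z\,G[\nabla_{X_\alpha}a+(\dv X_\alpha)a].
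\end{equation}
Every $a\in\A^k$ with $k\ge1$ can be written as $\sum_\alpha(X_\alpha\Phi)a_\alpha$ with $a_\alpha\in\A^{k-1}$.
Near the diagonal this is Taylor's formula, because $X_\alpha\Phi=-\langle v,X_\alpha\rangle/2$.
Away from it, one uses $\sum_\alpha(X_\alpha\Phi)^2=\Phi$.
Therefore
\begin{equation}\label{eq:order}
G[\A^k]\subset z\,G[\A^{k-1}]\Diff^1+z\,G[\A^{k-2}],\qquad k\ge1 .
\end{equation}
For a vector field $X$ acting on the variable $x$ we have $(X\Phi)a\in\A^1$, so
\begin{equation}\label{eq:deriv}
\nabla_XG[a]=G[\nabla_Xa]-z^{-1}G[(X\Phi)a]\in G[\A^0]\Diff^1 .
\end{equation}

\subsection{Mapping properties}
Let $\Psi$ be the class of compactly microlocalized semiclassical pseudodifferential operators $(A_h)_{0<h\le T}$ on $E$.
Up to a kernel which is $\OO(h^\infty)$ in $C^\infty$, these are the finite sums of operators given, in a chart and a unitary frame, by a kernel
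\[
(2\pi h)^{-m}\int e^{i\langle y-y',\xi\rangle/h}\,c(y,y',\xi,h)\,d\xi ,
\]
where $c$ is smooth up to $h=0$ and compactly supported.
The principal symbol $\sigma$ is the sum of the terms $c(y,y,\xi,0)$.
We refer to \cite[Chs.~4 and 14]{Z} for the calculus.
Operators in $\Psi$ are bounded on $L^2$, uniformly in $h$.
If $A_h\ge0$ and $\sigma$ is scalar, then $\|A_h\|\le\sup\sigma+Ch$.
This is the sharp G\aa rding inequality \cite[Thm.~4.32]{Z}, applied in unitary frames with the help of a partition of unity.

\begin{lemma}\label{lem:TT}
Let $a$ be an amplitude.
Then $G_{ih}[a]^*G_{ih}[a]$ belongs to $\Psi$.
Its principal symbol vanishes for $|\xi|>\eta$ and is given for $|\xi|\le\eta$ by
\[
\sigma(y,\xi)=J(x,y)\,a(0,x,y)^*a(0,x,y),\qquad x=\exp_y(2\xi^\sharp).
\]
\end{lemma}

\begin{proof}
The kernel of the operator is
\[
(4\pi h)^{-m}\int_M e^{i(\Phi(x,y')-\Phi(x,y))/h}\,a(ih,x,y)^*a(ih,x,y')\,dx .
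\]
For $y\neq y'$ the phase has no critical point in $x$, because $\grad_x\Phi=-\frac12\exp_x^{-1}(y)$ determines $y$.
So the kernel is $\OO(h^\infty)$ in $C^\infty$ outside any neighborhood of the diagonal.

For $y,y'$ in a small chart write
\[
\Phi(x,y')-\Phi(x,y)=\langle y-y',\xi\rangle,\qquad
\xi:=-\int_0^1\partial_y\Phi(x,y'+s(y-y'))\,ds .
\]
For $y'=y$ we have $\xi=v^\flat/2$.
Hence $x\mapsto\xi$ is a diffeomorphism from a neighborhood of the closed ball $\overline{B}(y,2\eta)$ onto its image.
This remains true for $y'$ close to $y$, so we can use $\xi$ as variable of integration.
At $y'=y$ we have $dx=2^mJ(x,y)\det(g(y))^{-1/2}d\xi$.
The factor $\det(g)^{-1/2}$ cancels the density of the volume measure in $y'$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:map}
Let $a$ be an amplitude and $p\in\R$.
In both cases (P) and (S) we have $\|G_z[a]\|_{p,p}\le C$, and for smooth $u$ the section $G_z[a]u$ converges in $C^\infty$ to $x\mapsto a(0,x,x)u(x)$ as $z\to0$.
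In case (P),
\[
\|G_z[a]\|_{p,p+l}\le C|z|^{-l/2},\qquad l\in\N_0 .
\]
\end{lemma}

\begin{proof}
In case (P) we have $\operatorname{Re}(1/z)\ge\cos\theta/|z|$.
So derivatives of the kernel of order at most $l$ are bounded by $C|z|^{-(m+l)/2}\exp(-c\,d(x,y)^2/|z|)$.
Schur's test gives the estimate for $p=0$.
In case (S) the estimate for $p=0$ follows from Lemma~\ref{lem:TT}, after complex conjugation if $\operatorname{Im}z<0$.
By \eqref{eq:deriv} the estimates extend to $p\in\N$.
The adjoint of $G_z[a]$ has the form $G_{\bar z}[a']$, so duality and interpolation give all $p\in\R$.

Use normal coordinates about $x$.
Then $G_z[a]u(x)$ is the value at the origin of the Euclidean heat operator for time $z$, applied to a smooth compactly supported function which depends smoothly on $(z,x)$.
By Fourier transformation it converges to $a(0,x,x)u(x)$, uniformly in $x$.
Since $G_z[a]u$ is bounded in every $\HH^p$, the convergence holds in $C^\infty$.
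\end{proof}

\subsection{The error of one step}
Put $R(z):=(\partial_z+H)S(z)$.

\begin{lemma}\label{lem:res}
We have
\[
R(z)\in z^{-1}G[\A^2]+G[\A^0]\qquad\text{and}\qquad R(z)\in z\,G[\A^0]\Diff^2 .
\]
For smooth $u$, $z^{-1}R(z)u$ converges in $C^\infty$ to $2Du$ as $z\to0$.
Here $D$ is a differential operator of order at most two with second order part $-\frac13\sum_{\alpha,\beta}\Ric(X_\alpha,X_\beta)\nabla_{X_\beta}\nabla_{X_\alpha}$.
\end{lemma}

\begin{proof}
Let $\RR=2\grad_x\Phi$ be the radial vector field centered at $y$.
Its divergence is $m+\RR\log J$.
Hence, for every amplitude $a$,
\[
(\partial_z+H_x)(e\,a)=e\cdot\big(\partial_za+H_xa+z^{-1}\LL a\big),\qquad
\LL a:=\nabla_\RR a+\tfrac12(\RR\log J)\,a .
\]
Write $a^H=a_0+za_1+z^2a_2$ with $a_0$ and $a_1$ independent of $z$.
Then $a_0=\chi\tau_0^1$ and $a_1(y,y)=\frac13\scal(y)-V(y)$.
Near the diagonal $a_0$ is parallel along the geodesics issuing from $y$.
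Thus $\nabla_\RR a_0=0$ there, and $(H_xa_0)(y,y)=V(y)$.
Together with \eqref{eq:J} this gives
\[
\LL a_0\in-\tfrac16\Ric(v,v)a_0+\A^3,\qquad
a_1+H_xa_0+\LL a_1\in\tfrac13\scal(y)a_0+\A^1 .
\]
Consequently
\begin{equation}\label{eq:res1}
R(z)\in-\tfrac16z^{-1}G[\Ric(v,v)a_0]+\tfrac13G[\scal(y)a_0]+z^{-1}G[\A^3]+G[\A^1]+zG[\A^0].
\end{equation}
This proves the first inclusion.

Put $\rho_{\alpha\beta}=\Ric(X_\alpha,X_\beta)$, evaluated at $y$.
Then $\Ric(v,v)=4\sum\rho_{\alpha\beta}(X_\alpha\Phi)(X_\beta\Phi)$.
On the diagonal $X_\alpha X_\beta\Phi=\frac12\langle X_\alpha,X_\beta\rangle$, and $\sum\rho_{\alpha\beta}\langle X_\alpha,X_\beta\rangle=\scal$.
So \eqref{eq:ibp} shows
\[
-\tfrac16z^{-1}G[\Ric(v,v)a_0]\in-\tfrac23\sum_{\alpha,\beta}G[\rho_{\alpha\beta}(X_\beta\Phi)a_0]\nabla_{X_\alpha}-\tfrac13G[\scal(y)a_0]+G[\A^1].
\]
The scalar curvature terms in \eqref{eq:res1} cancel.
By \eqref{eq:order} we have $z^{-1}G[\A^3]\subset G[\A^2]\Diff^1+G[\A^1]$.
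Applying \eqref{eq:ibp} and \eqref{eq:order} once more, we obtain
\[
R(z)\in-\tfrac23z\sum_{\alpha,\beta}G[\rho_{\alpha\beta}a_0]\nabla_{X_\beta}\nabla_{X_\alpha}+zG[\A^1]\Diff^2+zG[\A^0]\Diff^1 .
\]
This proves the second inclusion.
The limit follows from Lemma~\ref{lem:map}.
\end{proof}

By Lemma~\ref{lem:map}, $S(z)u\to u$ in $C^\infty$ for smooth $u$.
So Duhamel's formula
\begin{equation}\label{eq:duhamel}
Q(z)=\int_0^ze^{-(z-w)H}R(w)\,dw
\end{equation}
holds, the integral being taken along the line segment.
Lemmas~\ref{lem:map} and \ref{lem:res} now give the following.

\begin{prop}\label{prop:cons}
In both cases (P) and (S),
\[
\|Q(z)\|_{p+2,p}\le C|z|^2,
\]
and $z^{-2}Q(z)u\to Du$ in $C^\infty$ as $z\to0$, for every smooth $u$.
In case (P) we also have
\[
\|Q(z)\|_{p,p}\le C|z|,\qquad\|Q(z)\|_{p,p+1}\le C|z|^{1/2}.\tag*{\qed}
\]
\end{prop}

\begin{rem}\label{rem:pointwise}
The two leading terms in \eqref{eq:res1} cancel only after integration.
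In \cite{B} the corresponding step is the fourth kernel modification, where the kernels $k^3$ and $k^4$ are compared pointwise.
On the diagonal they differ by $(4\pi t)^{-m/2}(\frac t6\scal+\OO(t^2))$, whereas that comparison needs $(4\pi t)^{-m/2}\,\OO(t^\beta)$ with $\beta>1$.
We therefore do not rely on \cite{B}.
Theorem~\ref{thm:heat} contains an independent proof of \eqref{eq:main} for $t>0$.
\end{rem}

\section{The heat kernel}\label{sec:heat}

In this section we are in case (P).

\subsection{Smoothing}

\begin{lemma}\label{lem:smooth}
For $t\in\Gamma$, every partition, $j<k$ and $l\in\N_0$ we have
\[
\|K_{k,j}\|_{p,p+l}\le C|t_k-t_j|^{-l/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tele} and Proposition~\ref{prop:cons},
\[
\|K_{k,j}\|_{p,p}\le C+C\sum_{\nu=j+1}^k|z_\nu|\,\|K_{\nu-1,j}\|_{p,p}.
\]
The discrete Gronwall inequality gives the case $l=0$.

Put $\rho=|t_k-t_j|$.
By \eqref{eq:semigroup} and Proposition~\ref{prop:cons},
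\[
\|e^{-(t_k-t_\nu)H}Q(z_\nu)\|_{p,p+1}
\le C\min\big\{|z_\nu|^{1/2},\,|z_\nu|\,|t_k-t_\nu|^{-1/2}\big\}
\le C'|z_\nu|\,|t_k-t_{\nu-1}|^{-1/2}.
\]
The sum over $\nu$ is at most $C'\int_0^\rho s^{-1/2}ds$.
So \eqref{eq:tele} gives the case $l=1$.

Let $l\ge2$.
If some step has $|z_\nu|\ge\rho/2l$, apply Lemma~\ref{lem:map} to this factor and the case $l=0$ to the products on either side.
Otherwise the factors can be divided into $l$ consecutive groups, each of duration at least $\rho/2l$.
Then apply the case $l=1$ to each group.
\end{proof}

\subsection{The path integral formula for $\operatorname{Re}t>0$}

\begin{thm}\label{thm:heat}
Let $M$ be a closed Riemannian manifold and let $H$ be any generalized Laplacian on a Hermitian vector bundle over $M$.
For every $l\in\N_0$ and every compact subset of $\{\operatorname{Re}t>0\}$ there is a constant $C$ such that
\[
\|I_\PP(t,\cdot,\cdot)-\kH(t,\cdot,\cdot)\|_{C^l(M\times M)}\le C\,[\PP]\le C\,|\PP|
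\]
for all $t$ in this subset and all partitions $\PP$.
In particular, \eqref{eq:main} holds in $C^\infty(M\times M)$ whenever $\operatorname{Re}t>0$.

If $H$ is formally self-adjoint, $t>0$ and $M$ is not Ricci-flat, then there is $c>0$ such that
\[
\|I_\PP(t,\cdot,\cdot)-\kH(t,\cdot,\cdot)\|_{C^0(M\times M)}\ge c\,[\PP]
\]
for all partitions of sufficiently small mesh.
\end{thm}

\begin{proof}
Fix an integer $n>l+m/2$.
By the Sobolev embedding theorem, the $C^l$-norm of a kernel is bounded by a multiple of the norm $\|\cdot\|_{-n,n}$ of its operator.
By \eqref{eq:tele} it suffices to show
\[
\|e^{-(t-t_\nu)H}Q(z_\nu)K_{\nu-1,0}\|_{-n,n}\le C\delta_\nu^2 .
\]
If $s_\nu\le\frac23$, the left factor is bounded from $\HH^{-n-2}$ to $\HH^n$, by \eqref{eq:semigroup}.
If $s_{\nu-1}\ge\frac13$, the right factor is bounded from $\HH^{-n}$ to $\HH^{n+2}$, by Lemma~\ref{lem:smooth}.
In both cases we use $\|Q(z_\nu)\|_{p+2,p}\le C\delta_\nu^2$ and the boundedness of the remaining factor on each $\HH^p$.
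If neither condition holds, then $\delta_\nu>\frac13$.
In that case $\|Q(z_\nu)\|_{-n,n}\le C\le9C\delta_\nu^2$ by \eqref{eq:semigroup} and Lemma~\ref{lem:map}.

We turn to the lower bound.
Since $\Ric\not\equiv0$, the operator $D$ is not zero.
So there are eigensections $\phi,\psi$ of $H$, with eigenvalues $\lambda,\mu$, such that $(D\phi,\psi)\ne0$.
By \eqref{eq:tele}, Proposition~\ref{prop:cons} and Lemma~\ref{lem:smooth} we have $\|K_{\nu-1,0}\phi-e^{-t_{\nu-1}\lambda}\phi\|_2\le C|\PP|$.
Inserting this into \eqref{eq:tele} and using $z^{-2}Q(z)\phi\to D\phi$, we get
\[
\big((K_\PP(t)-e^{-tH})\phi,\psi\big)=t^2(D\phi,\psi)\sum_{\nu=1}^r\delta_\nu^2\,e^{-t_{\nu-1}\lambda-(t-t_\nu)\mu}+\oo([\PP])
\]
as $|\PP|\to0$.
The exponentials are bounded below by a positive constant, and the claim follows.
\end{proof}

\begin{cor}
For $l=0$ the upper bound in Theorem~\ref{thm:heat} remains true, with the supremum norm, if $\Xi$ is replaced by $1$.
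\end{cor}

\begin{proof}
Omitting $\Xi$ replaces $S(z)$ by $\tilde S(z)=S(z)+N(z)$.
The kernel of $N(z)$ is bounded by $C|z|^{-m/2}e^{-c/|z|}\le C'|z|^2$.
For an operator with kernel $k$ let $\|\cdot\|_\Sch$ be the larger of $\sup_x\int|k|\,dy$ and $\sup_y\int|k|\,dx$.
This norm is submultiplicative.

We have $\|S(z)\|_\Sch\le C$, and $\|R(z)\|_\Sch\le C$ by the first inclusion in Lemma~\ref{lem:res}.
Iterating \eqref{eq:duhamel} expresses $e^{-zH}$ as a Volterra series which converges in this norm.
Hence $\|e^{-zH}\|_\Sch\le C$ and $\|Q(z)\|_\Sch+\|N(z)\|_\Sch\le C|z|$.
As in Lemma~\ref{lem:smooth}, Gronwall's inequality now bounds $\|K_{k,j}\|_\Sch$ and $\|\tilde K_{k,j}\|_\Sch$, where $\tilde K_{k,j}$ is formed with $\tilde S$.
So the kernel of $\tilde K_{r,0}-K_{r,0}=\sum_\nu\tilde K_{r,\nu}N(z_\nu)K_{\nu-1,0}$ is bounded by $C[\PP]$.
\end{proof}

\section{The Schr\"odinger equation}\label{sec:schr}

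From now on we are in case (S), so that $L=1+\nabla^*\nabla$.
Passing to the conjugate bundle if necessary, we assume in the proofs that $t=i|t|$.
We abbreviate
\[
S_h:=S(ih),\qquad U_h:=e^{-ihH},\qquad h_j:=|t|\delta_j .
\]

\subsection{Stability implies convergence}

\begin{lemma}\label{lem:comm}
For every $p\in\R$ we have $\|[L,S(z)]\|_{p+2,p}\le C|z|$.
\end{lemma}

\begin{proof}
Let $S^\dagger$ and $R^\dagger$ be formed like $S$ and $R$, but from $H^*=\nabla^*\nabla+V^*$.
Reversing the geodesic in the definition of $a^H$ shows $S(z)^*=S^\dagger(\bar z)$.
Hence $R^\dagger(\bar z)^*=\partial_zS(z)+S(z)H$, and
\[
[H,S(z)]=R(z)-R^\dagger(\bar z)^* .
\]
Both terms are $\OO(|z|)$ from $\HH^{p+2}$ to $\HH^p$, by Lemmas~\ref{lem:map} and \ref{lem:res} and duality.
Since $a^H(z,y,y)$ commutes with $V(y)$, we have $[V,S(z)]\in G[\A^1]\subset zG[\A^0]\Diff^1$.
\end{proof}

\begin{prop}\label{prop:lax}
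Let $t\in\Gamma$ and let $\PP$ be a partition such that $\|K_{k,j}\|\le B$ for all $j\le k$.
Then
\[
\|K_\PP(t)\|_{p,p}\le C\qquad\text{and}\qquad\|K_\PP(t)-e^{-tH}\|_{p+2,p}\le C[\PP],
\]
where $C$ depends on $B$ and $p$ but not on $\PP$.
\end{prop}

\begin{proof}
For every integer $n$, Lemma~\ref{lem:comm} gives $\|L^nS(z)L^{-n}-S(z)\|\le C|z|$.
Telescoping the difference between $L^nK_{k,j}L^{-n}$ and $K_{k,j}$, we get
\[
\|K_{k,j}\|_{2n,2n}\le B+BC\sum_{\nu=j+1}^k|z_\nu|\,\|K_{\nu-1,j}\|_{2n,2n}.
\]
By Gronwall's inequality and interpolation, $\|K_{k,j}\|_{p,p}\le C$ for all $p$.
Now apply \eqref{eq:tele} and Proposition~\ref{prop:cons}.
\end{proof}

By density, $K_\PP(t)\to e^{-tH}$ strongly on each $\HH^p$ along any family of partitions with $|\PP|\to0$ and a common bound $B$.

Since $\nabla$ is metric, the operator $S_h^*S_h$ has the scalar principal symbol $\chi(d(x,y))^2J(x,y)$.
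So Bishop's inequality and the sharp G\aa rding inequality give:

\begin{lemma}\label{lem:bishop}
If $\Ric\ge0$, then $\|S_h\|\le1+Ch$.\qed
\end{lemma}

\subsection{Balanced partitions}
Without a curvature condition, $S_h$ may amplify frequencies of order $1/h$.
But it suppresses all frequencies beyond a fixed multiple of $1/h$.
We will use this to stabilize the product by inserting long steps between short ones.

Apply $h^2L$ to $e^{i\Phi/h}a$, in either variable, and use $|\grad\Phi|^2=\Phi$.
For $z=ih$ this gives
\begin{equation}\label{eq:energy}
h^2L\,G[a]\in G[\Phi a]+hG[\A^0],\qquad G[a]\,h^2L\in G[\Phi a]+hG[\A^0].
\end{equation}

\begin{lemma}\label{lem:kill}
For every $\eps>0$ there is $h_0>0$ with the following property.
If $h\le h_0$ and $w$ lies in the spectral subspace where $h^2L\ge2\eta^2$, then $\|S_hw\|\le\eps\|w\|$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $S_h(h^2L)^n\in G[\Phi^na^H]+hG[\A^0]$.
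On the support of $a^H$ we have $\Phi\le\eta^2$.
So Lemma~\ref{lem:TT} gives $\|S_h(h^2L)^n\|\le C_0\eta^{2n}+C_nh^{1/2}$, with $C_0$ independent of $n$.
Hence $\|S_hw\|\le(2^{-n}C_0+C_n'h^{1/2})\|w\|$.
Choose first $n$ and then $h_0$.
\end{proof}

\begin{definition}
Let $A\ge1$.
A partition is \emph{$A$-balanced} if
\[
\sum_{j\in I}\delta_j^2\le A\max_{j\in I}\delta_j^2
\]
for every nonempty set $I$ of consecutive indices.
\end{definition}

\begin{ex}\label{ex:bal}
Let $3^{\kappa(j)}$ be the largest power of $3$ dividing $j$.
Let $\PP_n$ have $3^n$ steps, with $\delta_j$ proportional to $2^{\kappa(j)}$.
Then $|\PP_n|\le(2/3)^n$.
Suppose that the maximum of $\kappa$ on a set $I$ of consecutive indices is $k$.
Then $I$ lies strictly between two consecutive multiples of $3^{k+1}$.
So it contains at most $2\cdot3^{k-l}$ indices with $\kappa(j)=l$, for each $l\le k$.
Thus $\sum_{j\in I}4^{\kappa(j)}\le2\sum_{l\le k}3^{k-l}4^l\le8\cdot4^k$, and $\PP_n$ is $8$-balanced.
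\end{ex}

\begin{prop}\label{prop:bal}
For every $A$ there are $B,\delta>0$ such that $\|K_{k,j}\|\le B$ for all $t\in\Gamma$, all $A$-balanced partitions with $|\PP|\le\delta$, and all $j\le k$.
\end{prop}

\begin{proof}
We first localize in frequency.
Put $Y=\log L$.
Then
\[
[Y,S_h]=\int_0^\infty(L+\mu)^{-1}[L,S_h](L+\mu)^{-1}d\mu .
\]
By Lemma~\ref{lem:comm}, $\|[L,S_h]\|_{1,-1}\le Ch$.
By the spectral theorem, $\int_0^\infty\|(L+\mu)^{-1}u\|_1^2\,d\mu=\|u\|^2$.
So the Cauchy--Schwarz inequality gives $\|[Y,S_h]\|\le Ch$, and hence $\|[e^{i\zeta Y},S_h]\|\le Ch|\zeta|$ for $\zeta\in\R$.

Choose a real function $\phi\in C_c^\infty((-1,1))$ with $\int\phi^2=1$.
For $\omega\in\R$ put $\phi_\omega=\phi(Y-\omega)$.
Then $\int\|\phi_\omega u\|^2d\omega=\|u\|^2$.
Plancherel's theorem in the variable $\omega$ gives
\begin{equation}\label{eq:square}
\int_\R\|[\phi_\omega,S_h]u\|^2d\omega=\frac1{2\pi}\int_\R|\hat\phi(\zeta)|^2\,\|[e^{i\zeta Y},S_h]u\|^2d\zeta\le Ch^2\|u\|^2 .
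\end{equation}
On the range of $\phi_\omega$ we have $e^{\omega-1}\le L\le e^{\omega+1}$.
So for $w$ in this range Proposition~\ref{prop:cons} yields
\begin{equation}\label{eq:low}
\|S_hw\|\le\|U_hw\|+Ch^2\|w\|_2\le\exp(C_1h+C_1h^2e^\omega)\,\|w\| .
\end{equation}

Next we introduce weights which record the amplification since the last long step.
Fix $j$ and put $g_j(\omega)=1$.
For $\nu>j$ put
\[
g_\nu(\omega)=\begin{cases}
1&\text{if }h_\nu^2e^\omega\ge6\eta^2,\\
g_{\nu-1}(\omega)\exp(C_1h_\nu^2e^\omega)&\text{otherwise.}
\end{cases}
\]
On a set of consecutive indices of the second kind we have $\sum h_\nu^2e^\omega\le6A\eta^2$, because $\PP$ is balanced.
Therefore $1\le g_\nu\le B_0:=\exp(6C_1A\eta^2)$.
Choose $\delta$ so small that Lemma~\ref{lem:kill} applies to all $h\le T\delta$, with $\eps=1/B_0$.
For $w$ in the range of $\phi_\omega$ we then have
\[
g_\nu(\omega)^{-1}\|S_{h_\nu}w\|\le e^{C_1h_\nu}\,g_{\nu-1}(\omega)^{-1}\|w\| .
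\]
For indices of the first kind this follows from Lemma~\ref{lem:kill}, since $6e^{-1}>2$.
For the others it follows from \eqref{eq:low}.

Define norms by $N_\nu(u)^2=\int g_\nu(\omega)^{-2}\|\phi_\omega u\|^2d\omega$.
They satisfy $N_\nu(u)\le\|u\|\le B_0N_\nu(u)$.
Write $\phi_\omega S_{h_\nu}=S_{h_\nu}\phi_\omega+[\phi_\omega,S_{h_\nu}]$.
The last estimate and \eqref{eq:square} give
\[
N_\nu(S_{h_\nu}u)\le e^{C_1h_\nu}N_{\nu-1}(u)+Ch_\nu\|u\|\le e^{C_2h_\nu}N_{\nu-1}(u),
\]
with $C_2=C_1+CB_0$.
Hence $\|K_{k,j}\|\le B_0e^{C_2T}$.
\end{proof}

\subsection{A criterion for divergence}
By a \emph{block} we mean a product $W=S_{h_k}\cdots S_{h_1}$ with arbitrary $h_\nu>0$.
Its \emph{duration} is $h_1+\dots+h_k$.
Balanced partitions allow us to insert a short block into an otherwise exact evolution.

\begin{lemma}\label{lem:insert}
Let $W_n$ be blocks with durations $\rho_n\to0$ and $\sup_n\|W_n\|=\infty$.
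Then for every $t\in\Gamma$ there are $u,u'\in L^2(M,E)$ such that
\[
\sup_{\PP\succeq\PP_0}|(K_\PP(t)u,u')|=\infty\qquad\text{for every partition }\PP_0 .
\]
If $\sup_n\|W_n\|_{p,-p}=\infty$ for all $p\ge0$, then $u$ and $u'$ can be chosen smooth.
\end{lemma}

\begin{proof}
Let $X=L^2(M,E)$ under the first hypothesis and $X=C^\infty(M,E)$ under the second.
For rational $s\in(0,1)$ put
\[
W_{s,n}:=U_{(1-s)|t|-\rho_n}\,W_n\,U_{s|t|}.
\]
The two outer factors and their inverses are bounded on each $\HH^p$, uniformly in $n$.
So for fixed $s$ the forms $(W_{s,n}u,u')$ are not uniformly bounded on any neighborhood of $0$ in $X\times X$.
By sesquilinearity, the closed sets $\{(u,u'):\sup_n|(W_{s,n}u,u')|\le N\}$ have empty interior.
Baire's theorem gives a pair $u,u'\in X$ with $\limsup_n|(W_{s,n}u,u')|=\infty$ for all rational $s\in(0,1)$.

Given $\PP_0$, choose a rational $s$ which is not one of its points.
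For large $n$ the interval $[s,s+\rho_n/|t|]$ lies in $(0,1)$ and contains no point of $\PP_0$.
Subdivide it according to the steps of $W_n$.
The points of $\PP_0$ cut the rest of $[0,1]$ into finitely many intervals.
Subdivide each of them by a rescaled copy of the partition $\PP_k$ of Example~\ref{ex:bal}.
This gives a refinement $\PP$ of $\PP_0$.

By Propositions~\ref{prop:lax} and \ref{prop:bal}, the product over each of the latter intervals stays bounded and converges strongly to the exact evolution as $k\to\infty$.
So $K_\PP(t)\to W_{s,n}$ strongly, and the lemma follows.
\end{proof}

\subsection{Wave packets}

\begin{lemma}\label{lem:packet}
Let $\gamma$ be a geodesic of unit speed.
Let $0=\sigma_0<\dots<\sigma_k$ be such that $\ell_\nu:=\sigma_\nu-\sigma_{\nu-1}\le\eta$.
Then
\[
\liminf_{h\to0}\|S_{h\ell_k}\cdots S_{h\ell_1}\|^2\ge\prod_{\nu=1}^kJ(\gamma(\sigma_\nu),\gamma(\sigma_{\nu-1})).
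\]
\end{lemma}

\begin{proof}
Let $(w_h)$ be a family of smooth sections which is bounded in $L^2$.
We say that it \emph{concentrates} at $(y_0,\xi_0)\in T^*M$ if
\[
(f-f(y_0))w_h\to0\qquad\text{and}\qquad\big(h\nabla_X-i\xi_0(X(y_0))\big)w_h\to0
\]
in $L^2$ as $h\to0$, for all smooth functions $f$ and vector fields $X$.
Such families with $\|w_h\|=1$ exist.
In a chart and a unitary frame one can cut off and normalize the Gaussian $\exp(i\langle\xi_0,y-y_0\rangle/h-|y-y_0|^2/2h)$.

If $(A_h)\in\Psi$ has a scalar principal symbol $\sigma$, then
\begin{equation}\label{eq:eval}
(A_h-\sigma(y_0,\xi_0))w_h\to0 .
\end{equation}
To see this, we may assume that $w_h$ is supported in a chart about $y_0$.
By Taylor's formula,
\[
\sigma-\sigma(y_0,\xi_0)=\sum_l b_l\cdot(y^l-y_0^l)+\sum_l c_l\cdot(\xi_l-\xi_{0,l}),
\]
where $b_l$ and $c_l$ are bounded with all derivatives.
So, up to $\OO(h)$, the operator in \eqref{eq:eval} acts as $\sum\Op_h(b_l)(y^l-y_0^l)+\sum\Op_h(c_l)(-ih\partial_l-\xi_{0,l})$.
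The operators $\Op_h(b_l)$ and $\Op_h(c_l)$ are uniformly bounded, and \eqref{eq:eval} follows.

Now suppose $2|\xi_0|\le\eta$ and put $x_0=\exp_{y_0}(2\xi_0^\sharp)$.
For a smooth scalar function $f(x,y)$, Lemma~\ref{lem:TT} and \eqref{eq:eval} give
\[
\|G_{ih}[fa^H]w_h\|^2=|f(x_0,y_0)|^2J(x_0,y_0)\|w_h\|^2+\oo(1).
\]
With $f=1$ we obtain $\|S_hw_h\|^2=J(x_0,y_0)\|w_h\|^2+\oo(1)$.
Next take $f=f_1(x)-f_1(x_0)$ for a smooth function $f_1$ on $M$, and then $f=X\Phi-X\Phi(x_0,y_0)$ with $X$ acting on $x$.
By \eqref{eq:deriv} we have $h\nabla_XS_h=iG[(X\Phi)a^H]+\OO(h)$.
We conclude that $S_hw_h$ concentrates at $(x_0,d_x\Phi(x_0,y_0))$.

Concentration at $(y_0,\xi_0)$ with parameter $h$ is the same as concentration at $(y_0,\ell\xi_0)$ with parameter $h\ell$.
So $S_{h\ell_\nu}$ maps a family concentrating at $\frac12\dot\gamma(\sigma_{\nu-1})^\flat$ to one concentrating at $\frac12\dot\gamma(\sigma_\nu)^\flat$.
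It multiplies the squared norm by $J(\gamma(\sigma_\nu),\gamma(\sigma_{\nu-1}))$, up to $\oo(1)$.
The lemma follows by induction.
\end{proof}

\begin{prop}\label{prop:ric}
If $\Ric(v,v)<0$ for some tangent vector $v$, then there are blocks $W_n$ with durations tending to zero and $\|W_n\|\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:J} there are $\ell\in(0,\eta]$, $c>0$ and a nonempty open subset $\Omega$ of the unit tangent bundle such that $J(\gamma(\ell),\gamma(0))\ge1+c$ for all geodesics with $\dot\gamma(0)\in\Omega$.
The geodesic flow preserves the Liouville measure.
So, by Poincar\'e's recurrence theorem, there is a geodesic $\gamma$ with $\dot\gamma(k\ell)\in\Omega$ for infinitely many $k\in\N$.

Use $n$ of the corresponding intervals $[k\ell,(k+1)\ell]$ as steps in Lemma~\ref{lem:packet}.
Subdivide the gaps between them so finely that their steps contribute a factor of at least $\frac12$.
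This is possible because $J=1+\OO(d^2)$.
For small $h$ we get a block of squared norm at least $(1+c)^n/4$ and of duration at most $1/n$.
\end{proof}

\subsection{Negative total scalar curvature}
To defeat smooth data we need growth faster than every power of the frequency.
This requires a number of steps which is a large multiple of $\log(1/h)$.
A single wave packet may spread during so many steps, so we estimate a determinant instead.

For $\beta>0$ let $\Pi_\beta$ be the spectral projection of $h^2L$ for the interval $[0,\beta^2]$, and let $n_\beta$ be its rank.
Let $\omega_m$ be the volume of the Euclidean unit ball.
Weyl's law \cite[Cor.~2.43]{BGV} says
\begin{equation}\label{eq:weyl}
(4\pi h)^m\,n_\beta\longrightarrow\rk(E)\,\vol(M)\,\omega_m(2\beta)^m\qquad(h\to0).
\end{equation}

\begin{lemma}\label{lem:det}
Suppose $\int_M\scal<0$.
Then there are $\beta>0$ and $c\in(0,1)$ such that, for all small $h$, the operator $\hat S:=\Pi_\beta S_h\Pi_\beta$ on the range of $\Pi_\beta$ satisfies
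\[
\|\hat S\|\le2\qquad\text{and}\qquad|\det\hat S|\ge e^{2cn_\beta}.
\]
\end{lemma}

\begin{proof}
Let $(\phi_l)$ be an orthonormal basis of eigensections of $L$, with eigenvalues $\lambda_l$.
Consider the measure on $\R$ which gives mass $(4\pi h)^m\|S_h\phi_l\|^2$ to the point $(h^2\lambda_l)^2$, for each $l$.
Its $k$-th moment is $(4\pi h)^m\|S_h(h^2L)^k\|_\HS^2$.
By \eqref{eq:energy} and $|e(ih,x,y)|^2=(4\pi h)^{-m}$, this converges to
\[
\rk(E)\iint\Phi(x,y)^{2k}\,\chi(d(x,y))^2\,dx\,dy .
\]
These numbers are the moments of a compactly supported measure without atoms.
So the measures converge weakly to it.
For $2\beta\le\eta$ we obtain
\[
(4\pi h)^m\|S_h\Pi_\beta\|_\HS^2\longrightarrow\rk(E)\int_M\vol B(y,2\beta)\,dy .
\]
By \eqref{eq:J},
\[
\vol B(y,\rho)=\omega_m\rho^m\Big(1-\frac{\scal(y)}{6(m+2)}\rho^2+\OO(\rho^3)\Big).
\]
Together with \eqref{eq:weyl} and the hypothesis, this gives a constant $c_0>0$ with
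\begin{equation}\label{eq:hs}
\lim_{h\to0}n_\beta^{-1}\|S_h\Pi_\beta\|_\HS^2=1+c_0\beta^2+\OO(\beta^3).
\end{equation}

The unitary operator $U^0=e^{-ih\nabla^*\nabla}$ commutes with $\Pi_\beta$, and $\|U_h-U^0\|\le Ch$.
So Proposition~\ref{prop:cons} gives, for $h\le\beta^2$,
\[
\|(S_h-U^0)\Pi_\beta\|\le\eps:=C_1\beta^2,
\]
with $C_1$ independent of $\beta$.
Take $\beta$ so small that $\eps\le\frac14$.
The singular values of $\hat S$ lie in $[1-\eps,1+\eps]$, so the eigenvalues $\mu$ of $\hat S^*\hat S$ satisfy $\mu\ge\frac12$ and $|\mu-1|\le3\eps$.
Moreover, $\|(1-\Pi_\beta)S_h\Pi_\beta\|\le\eps$.
Hence $\tr\hat S^*\hat S\ge\|S_h\Pi_\beta\|_\HS^2-\eps^2n_\beta$.
Since $\log\mu\ge(\mu-1)-(\mu-1)^2$ for $\mu\ge\frac12$, we get
\[
2\log|\det\hat S|\ge\|S_h\Pi_\beta\|_\HS^2-n_\beta-10\eps^2n_\beta .
\]
As $\eps^2=\OO(\beta^4)$, the lemma follows from \eqref{eq:hs} if $\beta$ is small enough.
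\end{proof}

\begin{prop}\label{prop:scal}
If $\int_M\scal<0$, then there are blocks $W_n$ with durations tending to zero such that $\|W_n\|_{p,-p}\to\infty$ for every $p\ge0$.
\end{prop}

\begin{proof}
Let $\beta$, $c$ and $\hat S$ be as in Lemma~\ref{lem:det}.
Fix $N\in\N$ and put $k=\lceil N\log(1/h)\rceil$.
All singular values of $\hat S^k$ are at most $e^k$, and their product is at least $e^{2ckn_\beta}$.
If $n'$ of them are at least $e^{ck}$, then $2ckn_\beta\le kn'+ckn_\beta$.
Thus $n'\ge cn_\beta$.
By \eqref{eq:weyl} there is $\beta_0\in(0,\beta)$ with $n_\beta-n_{\beta_0}<cn_\beta$ for small $h$.
Counting dimensions, we find a unit vector $u$ in the range of $\Pi_{\beta_0}$ with
\begin{equation}\label{eq:growth}
\|\hat S^ku\|\ge e^{ck}\ge h^{-cN}.
\end{equation}

We now compare $\hat S^ku$ with $S_h^ku$.
Put $g=(\beta^2-\beta_0^2)/k$.
For $0\le\nu\le k$ let $P_\nu$ be the spectral projection of $h^2L$ for $[0,\beta_0^2+\nu g]$.
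Write $\ad X=[h^2L,X]$.
The spectra of $h^2L$ on the ranges of $1-P_\nu$ and $P_{\nu-1}$ are separated by a gap of length $g$.
So every bounded operator $X=(1-P_\nu)XP_{\nu-1}$ with bounded $\ad X$ satisfies
\[
X=\int_0^\infty e^{-sh^2L}(\ad X)\,e^{sh^2L}P_{\nu-1}\,ds,\qquad\text{hence}\qquad\|X\|\le g^{-1}\|\ad X\|.
\]
By \eqref{eq:energy}, $\ad^lS_h\in h^lG[\A^0]$.
Iterating the last inequality, we obtain
\[
\|(1-P_\nu)S_hP_{\nu-1}\|\le C_l(h/g)^l\qquad\text{for every }l\in\N .
\]
Let $C_0\ge1$ be a bound for $\|S_h\|$.
Both $S_h^ku$ and $\hat S^ku$ differ from $P_kS_hP_{k-1}\cdots P_1S_hP_0u$ by at most $kC_0^kC_l(h/g)^l$.
The factor $C_0^k$ is bounded by a fixed power of $1/h$, and $1/g=\OO(\log(1/h))$.
Taking $l$ large, we see that $\|S_h^ku-\hat S^ku\|\to0$ as $h\to0$.

The unit vectors $u$ and $u'=\hat S^ku/\|\hat S^ku\|$ lie in the range of $\Pi_\beta$.
So their $\HH^p$-norms are at most $(\beta/h)^p$.
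By \eqref{eq:growth}, for small $h$,
\[
\|S_h^k\|_{p,-p}\ge(h/\beta)^{2p}\,|(S_h^ku,u')|\ge(h/\beta)^{2p}\,(h^{-cN}-1).
\]
Given $n$, choose $N>2n/c$.
Then choose $h$ so small that $W_n=S_h^k$ has duration $kh\le1/n$ and satisfies $\|W_n\|_{n,-n}\ge n$.
For $n\ge p$ it follows that $\|W_n\|_{p,-p}\ge n$.
\end{proof}

\subsection{The path integral formula for the propagator}
We can now state the results for imaginary time.
They apply in particular to every formally self-adjoint $H$.

\begin{thm}\label{thm:schr}
Let $M$ be a closed Riemannian manifold and let $H=\nabla^*\nabla+V$, where $\nabla$ is a metric connection on a Hermitian vector bundle $E$ and $V$ is a smooth endomorphism field.
Let $t\in i\R\setminus\{0\}$.
Then the following are equivalent.
\begin{itemize}
\item[(i)] $M$ has nonnegative Ricci curvature.
\item[(ii)] For every $p\in\R$, the operators $K_\PP(t)$ converge strongly on $\HH^p$ to $e^{-tH}$ as $|\PP|\to0$, and
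\[
\|K_\PP(t)-e^{-tH}\|_{p+2,p}\le C\,[\PP]\le C\,|\PP|\qquad\text{for all partitions }\PP .
\]
\item[(iii)] The path integral exists for all data $u,u'\in L^2(M,E)$.
\end{itemize}
If these conditions hold, then \eqref{eq:main} is valid in the sense of distributions on $M\times M$, with the kernel of $e^{-tH}$ on the left.
\end{thm}

\begin{proof}
If (i) holds, then $\|K_{k,j}\|\le e^{C|t|}$ by Lemma~\ref{lem:bishop}, and Proposition~\ref{prop:lax} gives (ii).
Clearly (ii) implies (iii) and the final statement.
If (i) fails, then Proposition~\ref{prop:ric} and Lemma~\ref{lem:insert} give data for which the net $(K_\PP(t)u,u')$ is not eventually bounded.
So (iii) fails.
\end{proof}

\begin{thm}\label{thm:general}
Let $M$, $H$ and $t$ be as in Theorem~\ref{thm:schr}, with no assumption on the curvature.
\begin{itemize}
\item[(a)] Fix $A\ge1$.
Along $A$-balanced partitions with $|\PP|\to0$, the operators $K_\PP(t)$ converge strongly on each $\HH^p$ to $e^{-tH}$, and
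\[
\|K_\PP(t)-e^{-tH}\|_{p+2,p}=\OO(|\PP|^2).
\]
Whenever the path integral exists for the data $u,u'$, its value is $(e^{-tH}u,u')$.
\item[(b)] If $\int_M\scal<0$, then there are smooth data $u,u'$ for which the net $(K_\PP(t)u,u')$ is not eventually bounded.
In particular, the path integral does not exist as a distribution on $M\times M$.
\end{itemize}
\end{thm}

\begin{proof}
The convergence in (a) follows from Propositions~\ref{prop:lax} and \ref{prop:bal}, since $[\PP]\le A|\PP|^2$.
Subdividing each interval of a given partition $\PP_0$ as in Example~\ref{ex:bal}, we see that $e^{-tH}$ is a strong limit of operators $K_\PP(t)$ with $\PP\succeq\PP_0$.
This identifies the value.
Part (b) follows from Proposition~\ref{prop:scal} and Lemma~\ref{lem:insert}.
\end{proof}

\begin{cor}
Let $M$ be an Einstein manifold and let $H$ and $t$ be as in Theorem~\ref{thm:schr}.
Then \eqref{eq:main} holds in the sense of distributions if and only if $\scal\ge0$.\qed
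\end{cor}

The partitions used in Lemma~\ref{lem:insert} are far from equidistant.
We make no general claim about equidistant partitions when the Ricci curvature is negative somewhere.
But they can fail too.

\begin{ex}
Let $M$ have constant curvature $-1$, with $m\ge2$, and let $H$ be the Laplace--Beltrami operator.
The kernel of $S_h$ depends only on $d(x,y)$.
The mean of a Laplace eigenfunction over a small sphere is its value at the center times a factor depending only on the radius and the eigenvalue.
Hence $S_h$ is diagonal in every eigenbasis of $H$.

By Lemma~\ref{lem:packet} with $k=1$, there is $c>0$ such that, for small $h$, one of its eigenvalues has modulus at least $1+c$.
By Lemma~\ref{lem:kill}, $h^2L<2\eta^2$ on the corresponding eigenfunction.
For the equidistant partition with $r$ steps, $r$ large, we get
\[
\|S(t/r)^r\|_{p,-p}\ge c_p\,r^{-2p}(1+c)^r\qquad\text{for all }p\ge0 .
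\]
By the uniform boundedness principle, these approximations do not converge as distributions.
\end{ex}

\begin{rem}
Multiply $a^H$ by the Van Vleck--Morette factor $J^{-1/2}$ and replace $\frac13\scal$ by $\frac16\scal$, as is done for scalar operators in \cite{Fk,Mi}.
In the proof of Lemma~\ref{lem:res}, $\LL a_0$ then vanishes near the diagonal.
Moreover, $(H_xa_0)(y,y)=V(y)-\frac16\scal(y)=-a_1(y,y)$, so again $R(z)\in zG[\A^0]\Diff^2$.
Lemma~\ref{lem:comm} is unchanged because $J$ is symmetric.
The symbol of $S_h^*S_h$ becomes $\chi^2\le1$.
Thus statement (ii) of Theorem~\ref{thm:schr} holds for the modified integrand on every closed manifold.
The curvature condition is exactly the price for integrating with respect to the plain product measure.
\end{rem}

\end{document}
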